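\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\thv}{{\boldsymbol\theta}}
\newcommand{\xiv}{{\boldsymbol\xi}}
\newcommand{\Sig}{{\boldsymbol\Sigma}}
\newcommand{\Lam}{{\boldsymbol\Lambda}}
\newcommand{\xv}{{\mathbf x}}
\newcommand{\yv}{{\mathbf y}}
\newcommand{\zv}{{\mathbf z}}
\newcommand{\tv}{{\mathbf t}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\dv}{{\mathbf d}}
\newcommand{\ev}{{\mathbf e}}
\newcommand{\Jm}{{\mathbf J}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\E}{{\mathrm E}_{\thv}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
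\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dvg}{div}

\title{Admissibility after Parameter Selection:\\ A Complete Classification for Ranked Gaussian Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When several populations are compared, the mean of the one that ranks first is commonly estimated by its own sample mean. This maximum-likelihood (ML) estimator is biased upward, and the question of whether it can be improved uniformly goes back to Stein. This paper answers the question for any number $M$ of independent Gaussian populations: the ML estimator of the selected mean is admissible under squared error. More generally, suppose that the populations occupying a prescribed set of ranks are selected. It is proved that the ML estimator is admissible if and only if the rule selects the largest observation, the smallest, the median of three, or both of two. In particular, for $M\ge4$ the ML estimator of the runner-up's mean is inadmissible, although only one scalar is estimated. The proofs start from an identity for the post-selection excess risk, which leads to an electrical network whose conductances are the selection probabilities. Finally, admissibility for the largest observation is extended to an open class of covariance matrices and to two-stage designs, and is shown to fail for some covariance matrix whenever $M\ge4$.
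\end{abstract}

\section{Introduction}
Experiments that compare several alternatives often use one data set both to choose an alternative and to report its value. A clinical trial reports the effect of its most successful treatment, and a receiver estimates the gain of the channel that appeared strongest. In the standard model, independent observations $x_m\sim{\cal N}(\theta_m,\sigma_m^2)$, $m=1,\ldots,M$, are ranked, and the mean of the population with the largest observation, the \emph{winner}, is estimated. The maximum-likelihood (ML) estimate is $\max_m x_m$. Its upward bias is known as the winner's curse.

Many corrections of this bias have been proposed, and they can reduce the mean squared error considerably when the means are close together. The basic decision-theoretic question is whether some correction achieves this without increasing the error elsewhere, that is, whether the ML estimator is \emph{inadmissible}. The question goes back to Stein \cite{Stein64} (see \cite{Hwang}). Two known facts suggest that such a correction should exist for large $M$. The ML estimator of the winner's mean is not minimax for $M\ge3$ \cite{SSC}, and the ML estimator of the whole mean vector is inadmissible for $M\ge3$ \cite{Stein56}. To the best of our knowledge, the question has remained open for every $M\ge4$.

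\subsection{Summary of results}
We prove that no such correction exists: the ML estimator of the winner's mean is admissible for every $M$ (Theorem~\ref{th:winner}). The result covers unequal variances, comparisons with a common control, and two-stage drop-the-losers designs.

We then consider the rule that selects the populations whose ranks lie in a given set $\cR\subseteq\{1,\ldots,M\}$, and we decide admissibility for every pair $(M,\cR)$ (Theorem~\ref{th:ranks}). For independent populations and $M\ge4$, the only admissible cases are $\cR=\{1\}$ and $\cR=\{M\}$. Thus selection creates a Stein effect in the estimation of a single scalar, such as the mean of the runner-up among four populations. It also creates one for the best two of three. If one or two indices are fixed in advance, there is no such effect.

Both theorems follow from two criteria that apply to general selection rules (Theorems~\ref{th:adm} and~\ref{th:inadm}). The second criterion also shows that the winner's ML estimator can be inadmissible for correlated populations (Proposition~\ref{prop:corr}).

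\subsection{Related works}
Our risk criterion is that of Routtenberg and Tong \cite{RT}. They condition on each selection event, apply the Cram\'er-Rao inequality to the conditional model, and weight the results by the selection probabilities. This gives the $\Psi$-Cram\'er-Rao bound ($\Psi$-CRB), which they use to study unbiasedness, efficiency, and a post-selection ML estimator. They do not consider admissibility. The biased form of their bound also implies the differential inequality that we use on the whole parameter space.

For two populations, the ML estimator of the winner's mean is known to be minimax and admissible \cite{Stein64,SSC,Hwang}. As we recall it, the thesis \cite{Bolotskikh} extends admissibility to three populations and leaves larger $M$ open. We were unable to consult that text, and we claim no novelty for the winner among at most three independent populations with equal variances. For a two-stage design with two treatments, Masihuddin and Misra \cite{MM} prove admissibility among location and permutation equivariant estimators. Alternatives to the ML estimator are based on bias reduction \cite{CS}, empirical Bayes methods \cite{Hwang}, the bootstrap \cite{Simon}, and conditioning on the selection \cite{RT,FG,AKM,PW}. We are not aware of an earlier classification over sets of ranks.

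Several of our tools are classical. The information inequality was used to prove admissibility by Hodges and Lehmann \cite{HL} and by Stein \cite{Stein56}, and our cutoff argument is a version of Blyth's method \cite{Blyth,BH}. The link between admissibility and recurrence, and the use of superharmonic functions to improve estimators, are due to Brown \cite{Brown} and Stein \cite{Stein81}. The flow criterion for transience is due to T.~Lyons \cite{Lyons}, and the construction of flows from random paths is described in \cite{LP}. The repeated squaring of scales in Section~\ref{sec:winner} is the natural scaling of comb lattices \cite{CR}. The coordinates used there for correlated populations come from least angle regression \cite{LARS}. The contribution here is to identify the network that a selection rule generates, to convert its flows into estimators that act only on selected coordinates, and to determine its type for all rank rules.

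\subsection{Organization and notations}
Section~\ref{sec:model} states the model. The criterion for admissibility is derived in Section~\ref{sec:crb}, and dominating estimators are constructed in Section~\ref{sec:est}. Section~\ref{sec:rank} applies both to selection by rank, and Section~\ref{sec:concl} concludes.

Boldface letters denote vectors and matrices. The $m$th unit vector is $\ev_m$, the all-ones vector is $\one$, and $\one_A$ is the indicator of a set $A$. The principal submatrix of $\Sig$ with index set $B$ is $\Sig_B$. The ordered entries of $\zv$ are $z_{(1)}\ge\cdots\ge z_{(M)}$. We write $\|\cdot\|$ for the Euclidean norm, $\br{\zv}=1+\|\zv\|$, and $|A|$ for the Lebesgue measure of $A\subseteq\R^M$. The letter $C$ denotes a finite positive constant that may change from line to line. It may depend on the model, but not on $\thv$, on a lattice point, or on the index of a sequence.

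\section{Problem formulation}
\label{sec:model}
We observe $\xv\sim{\cal N}(\thv,\Sig)$, where $\thv\in\R^M$ is deterministic and unknown and $\Sig$ is known and positive definite. The density of $\xv$ is $f(\xv;\thv)=\phi(\thv-\xv)$, where $\phi$ is the ${\cal N}(\zero,\Sig)$ density. Independent populations correspond to a diagonal $\Sig$.

A \emph{selection rule} $\Psi$ assigns a subset of $\{1,\ldots,M\}$ to each $\xv$. We assume that each set $\cA_m=\{\xv:m\in\Psi(\xv)\}$ is measurable and has positive measure. The selection probabilities
\[
p_m(\thv)=\Pr(\xv\in\cA_m;\thv)
\]
are then smooth and positive. For a nonempty $\cR\subseteq\{1,\ldots,M\}$, the \emph{rank rule} is
\[
\Psi_\cR(\xv)=\{m:\ x_m=x_{(r)}\text{ for some }r\in\cR\}.
\]
Ties have probability zero. The rule $\Psi_{\{1\}}$ selects the winner.

As in \cite{RT}, an estimator $\hat\thv$ is judged by its post-selection mean squared error (PSMSE),
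\[
\mathrm{PSMSE}(\hat\thv,\thv)=\E\Big[\sum_{m=1}^M(\hat\theta_m-\theta_m)^2\one_{\cA_m}(\xv)\Big].
\]
For $\Psi_{\{1\}}$ this is the classical risk for estimating the selected mean. The ML estimator is $\hat\thv=\xv$, and the \emph{excess PSMSE} of $\hat\thv$ is
\[
\Delta(\thv)=\mathrm{PSMSE}(\hat\thv,\thv)-\mathrm{PSMSE}(\xv,\thv).
\]

\begin{definition}
An estimator \emph{dominates} the ML estimator if $\Delta(\thv)\le0$ for all $\thv\in\R^M$, with strict inequality for some $\thv$. The ML estimator is \emph{$\Psi$-admissible} if no estimator dominates it.
\end{definition}

No equivariance or smoothness is required of the competing estimators. By Jensen's inequality, randomized estimators need not be considered.

\section{The Cram\'er-Rao-type criterion for admissibility}
\label{sec:crb}
\subsection{A bound on the excess PSMSE}
Let $D_m=(\Sig\ev_m)^T\nabla_\thv$ be the derivative along the $m$th column of $\Sig$. Then
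\begin{equation}
\label{eq:score}
D_m\log f(\xv;\thv)=x_m-\theta_m .
\end{equation}

\begin{proposition}
\label{prop:crb}
Let $\hat\thv$ have finite PSMSE at every $\thv$, and put
\[
g_m=(\hat\theta_m-x_m)\one_{\cA_m},\qquad \mu_m(\thv)=\E[g_m].
\]
Then $\mu_m$ is smooth, and
\begin{align}
\Delta(\thv)&=\sum_{m=1}^M\big(\E[g_m^2]+2D_m\mu_m(\thv)\big)\label{eq:exact}\\
&\ge\sum_{m=1}^M\Big(\frac{\mu_m^2(\thv)}{p_m(\thv)}+2D_m\mu_m(\thv)\Big).\label{eq:crb}
\end{align}
\end{proposition}
\begin{IEEEproof}
The function $g_m$ is square integrable under every $\thv$. Since the model is an exponential family, $\mu_m$ is smooth and may be differentiated under the integral sign. Hence (\ref{eq:score}) gives $D_m\mu_m=\E[(x_m-\theta_m)g_m]$, and expanding the squared error gives (\ref{eq:exact}). The Cauchy-Schwarz inequality on $\cA_m$ gives $\mu_m^2\le p_m\E[g_m^2]$, which proves (\ref{eq:crb}).
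\end{IEEEproof}

Inequality (\ref{eq:crb}) also follows from the biased $\Psi$-CRB of \cite{RT}. Indeed, the conditional density $f/p_m$ on $\cA_m$ has Fisher information matrix $\Jm_m=\Sig^{-1}\mathrm{Cov}(\xv|\cA_m)\Sig^{-1}$. The conditional mean of $x_m$ is $\theta_m+D_m\log p_m$, and its gradient is $\Jm_m\Sig\ev_m$. With $\beta_m=\mu_m/p_m$, and with the squared bias retained, the bound reads
\[
\E[(\hat\theta_m-\theta_m)^2|\cA_m]\ge(D_m\log p_m+\beta_m)^2+(\Jm_m\Sig\ev_m+\nabla\beta_m)^T\Jm_m^{-1}(\Jm_m\Sig\ev_m+\nabla\beta_m).
\]
The ML estimator attains this bound, with $\beta_m=0$. Subtracting its error, discarding $\nabla^T\beta_m\Jm_m^{-1}\nabla\beta_m\ge0$, and summing with weights $p_m$ gives (\ref{eq:crb}).

\subsection{The admissibility criterion}
For a Lipschitz function $u:\R^M\to\R$ with compact support, define the \emph{selection energy}
\[
\cE(u)=\sum_{m=1}^M\int p_m(\thv)\,\big(D_mu(\thv)\big)^2\ud\thv .
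\]
This is the energy of a potential $u$ in a medium whose conductance in the $m$th direction is the probability of selecting the $m$th parameter.

\begin{theorem}
\label{th:adm}
Suppose that there are Lipschitz functions $u_n$ with compact support such that $u_n\to1$ pointwise and $\cE(u_n)\to0$. If an estimator satisfies $\Delta\le0$ on $\R^M$, then $\hat\theta_m=x_m$ almost everywhere on $\cA_m$ for every $m$. In particular, the ML estimator is $\Psi$-admissible.
\end{theorem}
\begin{IEEEproof}
An estimator with $\Delta\le0$ has finite PSMSE, so Proposition~\ref{prop:crb} applies. Integration by parts gives
\[
2\int u_n^2D_m\mu_m=-4\int u_n\mu_mD_mu_n\ge-\frac12\int\frac{u_n^2\mu_m^2}{p_m}-8\int p_m(D_mu_n)^2 .
\]
Multiplying (\ref{eq:crb}) by $u_n^2$ and integrating, we obtain
\[
0\ge\int u_n^2\Delta\ge\frac12\sum_{m=1}^M\int\frac{u_n^2\mu_m^2}{p_m}-8\,\cE(u_n).
\]
By Fatou's lemma and continuity, each $\mu_m$ vanishes identically. Now (\ref{eq:exact}) gives $\sum_m\E[g_m^2]=\Delta\le0$, so $g_m=0$ almost everywhere.
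\end{IEEEproof}

\subsection{Related sampling models}
\label{sec:special}
Let $\Sig=\mathrm{diag}(\sigma_1^2,\ldots,\sigma_M^2)$. The criterion carries over to two further settings.

\subsubsection{Unknown variances}
Suppose that $x_m$ is the mean of a Gaussian sample with unknown variance, and that estimators may use all of the data. If an estimator dominates the ML estimator, fix the variances at values where the domination is strict for some $\thv$. For these values $\xv$ is sufficient, and the conditional mean of the estimator given $\xv$ also dominates. Thus $\Psi$-admissibility for all known variances implies $\Psi$-admissibility for unknown variances.

\subsubsection{Two-stage sampling}
Suppose that $\Psi$ selects a single index $m$, after which a new observation $y\sim{\cal N}(\theta_m,s_m^2)$ with known $s_m^2$ is taken. The ML estimate is
\[
\tilde\theta_m=\omega_m(x_m/\sigma_m^2+y/s_m^2),\qquad \omega_m=(\sigma_m^{-2}+s_m^{-2})^{-1}.
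\]
On $\cA_m$, the error $\tilde\theta_m-\theta_m$ equals $\omega_m$ times the derivative of the joint log-density with respect to $\theta_m$. Hence Proposition~\ref{prop:crb} holds with $\tilde\theta_m$ in place of $x_m$ and $(\omega_m/\sigma_m^2)D_m$ in place of $D_m$. This changes each term of $\cE$ by a constant factor. The hypothesis of Theorem~\ref{th:adm} therefore also implies that the two-stage ML estimator is admissible.

\section{Improved post-selection estimation}
\label{sec:est}
By (\ref{eq:exact}), a correction lowers the PSMSE when its mean has a sufficiently negative divergence. We first find such a field on a lattice, and then realize it by functions supported on the sets $\cA_m$.

\subsection{The selection graph}
Fix $h_1,\ldots,h_M>0$, put $\tv_m=h_m\Sig\ev_m$, and let $\cZ$ be the lattice generated by $\tv_1,\ldots,\tv_M$. A \emph{selection graph} is a set $\cG$ of pairs $(\zv,m)$ with $\zv\in\cZ$. The pair $(\zv,m)$ is an edge joining $\zv$ and $\zv+\tv_m$, and paths may traverse it in either direction. A \emph{flow} is a real function $F(\zv,m)$ that vanishes off $\cG$. Its divergence is
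\[
\dvg F(\zv)=\sum_{m=1}^M\big(F(\zv,m)-F(\zv-\tv_m,m)\big).
\]
We use the following conditions.
\begin{enumerate}
\item[C.1)] There is $p_0>0$ such that $p_m(\zv)\ge p_0$ for all $(\zv,m)\in\cG$.
\item[C.2)] Every $\zv\in\cZ$ is joined to $\zero$ by a path of at most $C\br{\zv}$ edges of $\cG$.
\item[C.3)] There are $\kappa\in(0,1]$ and a flow $j$ with $\dvg j=\one_{\{\zero\}}$ and $\sum_{\zv,m}\br{\zv}^\kappa j(\zv,m)^2<\infty$.
\end{enumerate}
Condition C.3 says that the graph is transient, even after its resistances are increased by a small power of the distance from the origin. Put $\nu=M+3$.

\begin{lemma}
\label{lem:flow}
Under Conditions C.2 and C.3, there are $\delta>0$ and a flow $F$ with $|F|\le1$ such that
\begin{equation}
\label{eq:flow}
2\dvg F(\zv)+\br{\zv}^\kappa\sum_{m=1}^MF(\zv,m)^2\le-\delta\br{\zv}^{-\nu},\qquad\forall\zv\in\cZ .
\end{equation}
\end{lemma}
\emph{Proof:} See Appendix A.

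An edge $(\zv,m)$ need not lie inside $\cA_m$, whereas a correction of the $m$th coordinate has an effect only inside $\cA_m$. The next lemma shows that a correction supported in $\cA_m$ can imitate a unit flow along the edge, with a very small error and at a moderate cost.

\begin{lemma}
\label{lem:edge}
Under Condition C.1, there is a cube $\cK=[-L,L]^M$ with the following property. For all $\kappa,\eta>0$ there are a constant $C_{\kappa,\eta}$ and measurable functions $g_{\zv,m}$, $(\zv,m)\in\cG$, such that $g_{\zv,m}$ vanishes outside $\cA_m\cap(\zv+\cK)$, $g_{\zv,m}^2\le C_{\kappa,\eta}\br{\zv}^{\kappa/2}$, and
\begin{equation}
\label{eq:edge}
\big|D_m\E[g_{\zv,m}]-\phi(\thv-\zv)+\phi(\thv-\zv-\tv_m)\big|\le\eta\br{\zv}^{-\nu}e^{-\|\thv-\zv\|},\qquad\forall\thv\in\R^M .
\end{equation}
\end{lemma}
\emph{Proof:} See Appendix B.

\subsection{The dominating estimator}
With $F$ and $g_{\zv,m}$ as in the two lemmas, define
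\begin{equation}
\label{eq:est}
\hat\theta_m=x_m+\varepsilon\sum_{\zv:\,(\zv,m)\in\cG}F(\zv,m)\,g_{\zv,m}(\xv),\qquad m=1,\ldots,M.
\end{equation}

\begin{theorem}
\label{th:inadm}
Suppose that some selection graph satisfies Conditions C.1--C.3. Then $\eta$ and $\varepsilon$ can be chosen so that the estimator (\ref{eq:est}) has $\Delta(\thv)<0$ for every $\thv\in\R^M$.
\end{theorem}
\begin{IEEEproof}
At each $\xv$, at most $C$ terms of the sum in (\ref{eq:est}) are nonzero, and the sum of their absolute values grows at most polynomially in $\xv$. Thus the PSMSE is finite, and $D_m\mu_m=\E[(x_m-\theta_m)g_m]$ may be computed term by term. Define
\[
W(\thv)=\sum_{\zv}\br{\zv}^{-\nu}\phi(\thv-\zv)>0,\qquad
S(\thv)=\sum_{\zv,m}\br{\zv}^\kappa F(\zv,m)^2\phi(\thv-\zv)\ge0 .
\]
Let $\zv^*$ be a lattice point nearest to $\thv$. Then $\|\thv-\zv^*\|\le C$ and $\br{\zv^*}\le\br{\zv}\br{\zv-\zv^*}$. Consequently,
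\begin{equation}
\label{eq:tails}
\sum_\zv\br{\zv}^{-\nu}e^{-\|\thv-\zv\|}\le C\br{\zv^*}^{-\nu}\sum_\zv\br{\zv-\zv^*}^{\nu}e^{-\|\zv-\zv^*\|}\le C_1W(\thv),
\end{equation}
where $C_1$ does not depend on $\thv$ or $\eta$.

Consider first the linear term of (\ref{eq:exact}), and fix $\eta=\delta/(4MC_1)$. By (\ref{eq:edge}), (\ref{eq:tails}), summation by parts, and then (\ref{eq:flow}),
\begin{equation}
\label{eq:lin}
2\sum_mD_m\mu_m\le2\varepsilon\sum_\zv\phi(\thv-\zv)\dvg F(\zv)+2\varepsilon M\eta C_1W\le-\varepsilon\Big(S+\frac\delta2W\Big).
\end{equation}

For the quadratic term, write $\dv=\thv-\zv$. There is $\lambda>0$ such that $\phi(\dv-\yv)\le e^{\lambda\|\dv\|}\phi(\dv)$ for all $\yv\in\cK$ and all $\dv$. Since the supports of the $g_{\zv,m}$ have bounded overlap,
\[
\sum_m\E[g_m^2]\le C\varepsilon^2\sum_{\zv,m}F(\zv,m)^2\br{\zv}^{\kappa/2}e^{\lambda\|\dv\|}\phi(\dv).
\]
The terms with $e^{\lambda\|\dv\|}\le\br{\zv}^{\kappa/2}$ add up to at most $S$. For each of the other terms, $\br{\zv}^{\kappa/2+\nu}\le e^{q\lambda\|\dv\|}$ with $q=1+2\nu/\kappa$. Since $|F|\le1$, such a term is at most
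\[
\br{\zv}^{-\nu}e^{(q+1)\lambda\|\dv\|}\phi(\dv)\le C\br{\zv}^{-\nu}e^{-\|\dv\|}.
\]
By (\ref{eq:tails}), it follows that
\begin{equation}
\label{eq:quad}
\sum_m\E[g_m^2]\le C_2\varepsilon^2(S+W),
\end{equation}
where $C_2$ does not depend on $\thv$ or $\varepsilon$. Take $\varepsilon=\min\{1,\delta/4\}/C_2$. Substituting (\ref{eq:lin}) and (\ref{eq:quad}) in (\ref{eq:exact}) gives $\Delta\le-\varepsilon\delta W/4<0$.
\end{IEEEproof}

\section{Selection by rank}
\label{sec:rank}
We use the following consequence of Markov's inequality:
\begin{equation}
\label{eq:chernoff}
\Pr(x_m\ge x_l;\thv)\le\E[e^{x_m-x_l}]\le Ce^{\theta_m-\theta_l}.
\end{equation}

\subsection{The winner}
\label{sec:winner}
Consider the condition
\begin{equation}
\label{eq:pos}
\Sig_B^{-1}\one\ \text{ has positive entries for every nonempty }B\subseteq\{1,\ldots,M\}.
\end{equation}
This is the positive cone condition of \cite{LARS}, without sign changes. It holds for every diagonal $\Sig$, and it defines an open set of matrices. It also holds for comparisons with a common control, where $\Sig=\mathbf D+\sigma_0^2\one\one^T$ with $\mathbf D$ diagonal and positive definite, because $\Sig_B^{-1}\one$ is then a positive multiple of $\mathbf D_B^{-1}\one$.

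\begin{theorem}
\label{th:winner}
For every $M$ and every $\Sig$ that satisfies (\ref{eq:pos}), the hypothesis of Theorem~\ref{th:adm} holds for $\Psi_{\{1\}}$. Hence the ML estimator of the winner's mean is admissible.
\end{theorem}
\begin{IEEEproof}
We introduce coordinates $\tau_1,\ldots,\tau_M$ and cut off each one at its own scale. For diagonal $\Sig$, the coordinates constructed below are simply $\tau_k=\theta_{(k)}-\theta_{(k+1)}$ for $k<M$ and $\tau_M=\theta_{(M)}$.

For a nonempty $B$, let $\vv_B=\sum_{m\in B}[\Sig_B^{-1}\one]_m\Sig\ev_m$. The entries of $\vv_B$ on $B$ are equal to $1$. For $l\notin B$, put $\gamma_{B,l}=1-[\vv_B]_l$. By block inversion, $[\Sig_{B\cup\{l\}}^{-1}\one]_l$ equals $\gamma_{B,l}$ divided by a positive Schur complement. Thus (\ref{eq:pos}) gives $\gamma_{B,l}>0$.

Start from $\thv^{1}=\thv$. Suppose that $k<M$ and that at least $k$ entries of $\thv^k$ are maximal. Choose a set $B_k$ of $k$ such indices, and put
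\[
\tau_k=\min_{l\notin B_k}\frac{\max_i\theta^k_i-\theta^k_l}{\gamma_{B_k,l}},\qquad\thv^{k+1}=\thv^k-\tau_k\vv_{B_k}.
\]
The maximum of $\thv^{k+1}$ is attained on $B_k$ and at one more index at least, so the sets $B_k$ can be chosen nested. If $B_k$ is not unique, then $\tau_k=0$. Therefore $\tau_k$ and $\thv^{k+1}$ do not depend on the choices made. At the end, $\thv^M=\tau_M\one$ for a real $\tau_M$, and $\one=\vv_{B_M}$ with $B_M=\{1,\ldots,M\}$. Hence every $\thv$ lies in one of the $M!$ cones
\begin{equation}
\label{eq:cone}
\Big\{\sum_{k=1}^M\tau_k\vv_{B_k}:\ \tau_1,\ldots,\tau_{M-1}\ge0,\ \tau_M\in\R\Big\},\qquad\emptyset=B_0\subsetneq B_1\subsetneq\cdots\subsetneq B_M .
\end{equation}

Fix such a cone. For a point of the cone and $m\in B_i\setminus B_{i-1}$, we have
\begin{equation}
\label{eq:gap}
\theta_{(1)}-\theta_m=\sum_{k<i}\tau_k\gamma_{B_k,m}.
\end{equation}
By (\ref{eq:gap}) and induction on $k$, the procedure above returns exactly the coefficients in (\ref{eq:cone}). Moreover, $\vv_{B_1},\ldots,\vv_{B_i}$ is a basis of the span of $\{\Sig\ev_l:l\in B_i\}$, since the change of basis is triangular with a positive diagonal. Thus the functions $\tau_k(\thv)$ are linear on each of finitely many closed convex cones that cover $\R^M$, and so they are Lipschitz. It also follows that, inside the cone, $D_m\tau_k=0$ whenever $m\in B_i$ and $k>i$.

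Let $\chi(t)=\min\{1,\max\{0,2-|t|\}\}$, and define
\[
u_n(\thv)=\prod_{k=1}^M\chi\big(\tau_k(\thv)/n_k\big),\qquad n_k=n^{2^{M-k}}.
\]
These functions are Lipschitz, have compact support, and tend to $1$ pointwise. Let $m\in B_i\setminus B_{i-1}$. Since $n_1\ge\cdots\ge n_M$, we have $|D_mu_n|\le C/n_i$ almost everywhere in the cone. By (\ref{eq:chernoff}) and (\ref{eq:gap}),
\[
p_m(\thv)\le C\exp\Big(-\sum_{k<i}\gamma_{B_k,m}\tau_k\Big).
\]
We integrate over the cone in the coordinates $\tau_k$, for which the Jacobian is constant. The variables $\tau_1,\ldots,\tau_{i-1}$ contribute a constant, and each remaining variable is confined to $|\tau_k|\le2n_k$. Therefore
\[
\int_{\text{cone}}p_m(D_mu_n)^2\ud\thv\le\frac C{n_i^2}\prod_{k=i}^Mn_k=\frac Cn,
\]
because $\prod_{k>i}n_k=n^{2^{M-i}-1}=n_i/n$. Summing over $m$ and over the cones gives $\cE(u_n)\le C/n$.
\end{IEEEproof}

Thus any estimator of the winner's mean that differs from $\max_mx_m$ on a set of positive measure has a larger mean squared error at some $\thv$. By Section~\ref{sec:special}, admissibility also holds for independent populations with unknown variances. It holds as well in the two-stage design of \cite{MM}, for any number of treatments and among all estimators.

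\subsection{Arbitrary ranks}
\label{sec:allranks}
For the rule $\Psi_\cR$ we use the selection graph
\begin{equation}
\label{eq:graph}
\cG=\{(\zv,m):\ |z_m-z_{(r)}|\le10\text{ for some }r\in\cR\}.
\end{equation}
This graph satisfies Condition C.1 for every $\Sig$. To see this, let $|z_m-z_{(r)}|\le10$, and obtain $\zv'$ from $\zv$ by replacing $z_m$ with $z_{(r)}$. Then $z'_m=z'_{(r)}$, so there is a permutation $\pi$ with $z'_{\pi(1)}\ge\cdots\ge z'_{\pi(M)}$ and $\pi(r)=m$. If the noise $\mathbf w=\xv-\zv$ satisfies $w_{\pi(i)}-w_{\pi(i+1)}>10$ for all $i<M$, then $x_m$ has rank $r$. Each of these $M!$ events has positive probability.

Order statistics are $1$-Lipschitz in the maximum norm. This gives the following \emph{local rule}. If $r\in\cR$ and $z_m=z_{(r)}$ for all $m\in B$, then every lattice path from $\zv$ with steps $\pm\tv_m$, $m\in B$, that stays within distance $5$ of $\zv$ in the maximum norm is a path of $\cG$.

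One construction verifies Condition C.3 in all the cases that we need. Let
\[
\Xi=\{\xiv\in\Z^4:\xi_1\ge\xi_2\ge\xi_3\ge\xi_4\}.
\]
A \emph{move} is a pair of points $\xiv,\ \xiv+\one_I$ of $\Xi$, where $I$ is one of the sets $\{2\}$, $\{1,2\}$, $\{2,3\}$, $\{2,3,4\}$ and the entries $\xi_i$, $i\in I$, are equal.

\begin{lemma}
\label{lem:paths}
Let $\cG$ satisfy Condition C.2. Let $\Lam:\R^4\to\R^M$ be a linear map with $\Lam\Z^4\subseteq\cZ$, such that $\xi_1$, $\xi_3$, and $\xi_4$ are linear functions of $\Lam\xiv$. Suppose that the images of the two points of every move either coincide or are joined by a path of at most $C$ edges of $\cG$. Then Condition C.3 holds with $\kappa=1/4$.
\end{lemma}
\emph{Proof:} See Appendix C.

\begin{theorem}
\label{th:ranks}
Let $\Sig$ be diagonal and let $\cR\subseteq\{1,\ldots,M\}$ be nonempty. The ML estimator is $\Psi_\cR$-admissible if and only if one of the following holds:
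\begin{enumerate}
\item $\cR=\{1\}$ or $\cR=\{M\}$;
\item $M=3$ and $\cR=\{2\}$;
\item $M=2$ and $\cR=\{1,2\}$.
\end{enumerate}
In all other cases, some estimator has a strictly smaller PSMSE at every $\thv$.
\end{theorem}
\begin{IEEEproof}
The reflection $\xv\mapsto-\xv$ exchanges the ranks $r$ and $M+1-r$, and we use it freely.

\textbf{Sufficiency.} The first case follows from Theorem~\ref{th:winner}. For the other two, let $\rho=\max_m|\theta_m|$ and, for $n\ge2$,
\[
u_n(\thv)=\min\{1,\max\{0,\,2-\log\rho/\log n\}\},\qquad u_n(\zero)=1 .
\]
Almost everywhere, $|D_mu_n|\le C/(\rho\log n)$, and $D_mu_n=0$ unless $|\theta_m|=\rho\in[n,n^2]$. We claim that the integral of $p_m$ over each face $\{\theta_m=\pm\rho\}$ of the cube $[-\rho,\rho]^M$ is at most $C\rho$. For $M=2$, which is Stein's classical case \cite{Stein56}, this holds because the face has length $2\rho$. For the median of three, selection of $m$ requires $x_l\ge x_m$ for some $l\ne m$. On the face $\theta_m=\rho$, (\ref{eq:chernoff}) therefore gives $p_m\le C\sum_{l\ne m}e^{\theta_l-\rho}$, whose integral over $[-\rho,\rho]^2$ is at most $C\rho$. The opposite face is symmetric. Hence
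\[
\cE(u_n)\le C\int_n^{n^2}\frac{\rho\ud\rho}{\rho^2\log^2n}=\frac C{\log n},
\]
and Theorem~\ref{th:adm} applies.

\textbf{Necessity.} Take $h_m=1/\sigma_m^2$, so that $\tv_m=\ev_m$ and $\cZ=\Z^M$, and use the graph (\ref{eq:graph}). By the local rule, any block of entries equal to $z_{(r)}$, $r\in\cR$, can be shifted by $\pm1$ along at most $M$ edges.

To verify Condition C.2, fix $r\in\cR$ and repeatedly shift the block of all entries equal to $z_{(r)}$. After each shift, these entries are still equal to the $r$th largest entry. Raise the block until it has absorbed all larger entries, lower it until all entries are equal, and then move it to zero. This takes at most $5\max_m|z_m|$ shifts.

If $(M,\cR)$ is not in the list, then up to reflection one of the following three cases occurs. In each we specify a map $\Lam$.
\begin{itemize}
\item \emph{$\cR$ contains a rank $r$ with $2\le r\le M-2$.} Let
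\[
\Lam\xiv=(\underbrace{\xi_1,\ldots,\xi_1}_{r-1},\xi_2,\xi_3,\underbrace{\xi_4,\ldots,\xi_4}_{M-r-1}).
\]
The $r$th largest entry is $\xi_2$, and every move shifts a block of entries equal to $\xi_2$.
\item \emph{$M=3$ and $\{1,2\}\subseteq\cR$.} Let $\Lam\xiv=(\xi_1,\xi_3,\xi_4)$. The move $I=\{2\}$ has no effect, and $I=\{1,2\}$ shifts a largest entry. The other two moves shift entries equal to the second largest.
\item \emph{$M\ge3$ and $\{1,M\}\subseteq\cR$.} Let $\Lam\xiv=(\xi_1,\xi_4,\ldots,\xi_4,2\xi_4-\xi_3)$, with $M-2$ middle entries. The move $I=\{2\}$ has no effect, and $I=\{1,2\}$ shifts a largest entry. The other two moves shift entries equal to the smallest.
\end{itemize}
In each case Lemma~\ref{lem:paths} gives Condition C.3, and Theorem~\ref{th:inadm} completes the proof.
\end{IEEEproof}

The proof shows how the winner differs from the runner-up. In the winner's network, an entry can move only while it is nearly tied with all the entries above it. In the runner-up's network, the selected entry can travel between its two neighbors and carry either of them along. This gives two free directions, which is the critical number for recurrence, and a fourth population makes the network transient.

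\subsection{Correlated populations}
The restriction on $\Sig$ in Theorem~\ref{th:winner} cannot simply be removed.

\begin{proposition}
\label{prop:corr}
Let $M\ge4$, and let $\Sig$ be block diagonal with blocks $\left[\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right]$ and $\mathbf I_{M-2}$. Then the ML estimator of the winner's mean is inadmissible.
\end{proposition}
\begin{IEEEproof}
Take $h_m=1$. Then $\tv_1=5\ev_1+2\ev_2$, $\tv_2=2\ev_1+\ev_2$, and $\tv_l=\ev_l$ for $l\ge3$. Since $\det\Sig=1$, we have $\cZ=\Z^M$. Use the graph (\ref{eq:graph}) with $\cR=\{1\}$. The step $\pm\tv_m$ is available whenever $z_m$ is maximal. If $z_1$ and $z_2$ are both maximal, the local rule also allows the step $\mp\tv_1$ followed by three steps $\pm\tv_2$, whose sum is $\pm(\ev_1+\ev_2)$. Any other maximal entries can then be shifted by $\pm1$ as well.

We verify Condition C.2. By \emph{trimming} we mean lowering maximal entries with index $l\ge3$, one unit at a time, until $z_1$ or $z_2$ is maximal. First trim. While $z_1>z_2$, subtract $\tv_1$ and trim again. Each such round lowers $z_1-z_2$ by $3$ and uses at most $5M$ edges. Now $z_2$ is maximal, and we add $\tv_2$ until $z_1=z_2$. Finally, lower the block of maximal entries until all entries are equal, and move it to zero. The path has at most $C\br{\zv}$ edges.

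For Condition C.3, let $\Lam\xiv=(2\xi_2-\xi_1,\xi_2,\xi_3,\xi_4,\ldots,\xi_4)$. Its largest entry is $\xi_2$ for $\xiv\in\Xi$. The four moves add, respectively,
\[
\tv_2,\qquad\ev_1+\ev_2,\qquad\tv_2+\tv_3,\qquad\tv_2+\tv_3+\cdots+\tv_M .
\]
In each move, the entries whose indices appear in this list are maximal, so the local rule supplies a path of bounded length. Lemma~\ref{lem:paths} and Theorem~\ref{th:inadm} now apply.
\end{IEEEproof}

\section{Conclusion}
\label{sec:concl}
An identity for the excess PSMSE relates admissibility after selection to a network whose conductances are the selection probabilities. For independent Gaussian populations, this relation decides admissibility for every rank rule. The ML estimator of the winner's mean cannot be improved uniformly for any number of populations, whereas that of every intermediate rank can be improved as soon as there are four. The dominating estimators use the known covariance matrix and are built to prove inadmissibility; we do not claim that their gain is large. Two problems that remain are to find simple dominating estimators with a substantial gain, and to characterize all covariance matrices for which the winner's ML estimator is admissible.

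\section*{Appendix A: Proof of Lemma \ref{lem:flow}}
Give the edge $(\zv,m)$ the conductance $\br{\zv}^{-\kappa}\le1$. Write $\zv'\sim\zv$ for adjacent vertices, and $c(\zv,\zv')$ for the conductance of the edge between them. For a finitely supported $v:\cZ\to\R$, let
\[
Q(v)=\sum_{(\zv,m)\in\cG}\br{\zv}^{-\kappa}\big(v(\zv+\tv_m)-v(\zv)\big)^2 .
\]
By Condition C.3,
\[
v(\zero)=\sum_\zv v(\zv)\dvg j(\zv)=\sum_{\zv,m}j(\zv,m)\big(v(\zv)-v(\zv+\tv_m)\big),
\]
so $|v(\zero)|\le CQ(v)^{1/2}$ by the Cauchy-Schwarz inequality. The path in Condition C.2 has at most $C\br{\zv}$ edges, each of resistance at most $C\br{\zv}$. A second use of the Cauchy-Schwarz inequality gives
\begin{equation}
\label{eq:point}
|v(\zv)|\le C\br{\zv}Q(v)^{1/2},\qquad\forall\zv\in\cZ .
\end{equation}

Let $w(\zv)=\br{\zv}^{-M-2}$, so that $\sum_\zv\br{\zv}w(\zv)<\infty$. By (\ref{eq:point}), $Q$ is positive definite on the functions supported in $\{\|\zv\|\le n\}$. Let $v_n$ be the unique minimizer of $Q(v)-2\sum_\zv w(\zv)v(\zv)$ among these functions. Replacing $v$ by $|v|$ does not increase the objective, so $v_n\ge0$. The first-order conditions are
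\begin{equation}
\label{eq:poisson}
\sum_{\zv'\sim\zv}c(\zv,\zv')\big(v_n(\zv')-v_n(\zv)\big)=-w(\zv),\qquad\|\zv\|\le n .
\end{equation}
Together with (\ref{eq:point}), they give $Q(v_n)=\sum_\zv w(\zv)v_n(\zv)\le CQ(v_n)^{1/2}$. Hence $0\le v_n(\zv)\le C\br{\zv}$, uniformly in $n$. Pass to a pointwise convergent subsequence, and let $V$ be $1$ plus its limit. Then $1\le V(\zv)\le C\br{\zv}$, and $V$ satisfies (\ref{eq:poisson}) at every vertex.

For $(\zv,m)\in\cG$, define
\[
F(\zv,m)=\br{\zv}^{-\kappa}s(\zv,\zv+\tv_m),\qquad s(\zv,\zv')=\frac{V(\zv')-V(\zv)}{V(\zv')+V(\zv)}\in(-1,1).
\]
Then $|F|\le1$. Since $s$ is antisymmetric, $\dvg F(\zv)=\sum_{\zv'\sim\zv}c(\zv,\zv')s(\zv,\zv')$. Also, with $s=s(\zv,\zv')$,
\[
\frac{V(\zv')-V(\zv)}{V(\zv)}=2s+\frac{2s^2}{1-s}\ge2s+s^2 .
\]
Multiplying by $c(\zv,\zv')$ and summing over $\zv'\sim\zv$ gives
\[
2\dvg F(\zv)+\sum_{\zv'\sim\zv}c(\zv,\zv')s(\zv,\zv')^2\le-\frac{w(\zv)}{V(\zv)}\le-\delta\br{\zv}^{-M-3}
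\]
for some $\delta>0$. Keeping only the neighbors $\zv'=\zv+\tv_m$ in the sum of squares proves (\ref{eq:flow}).

\section*{Appendix B: Proof of Lemma \ref{lem:edge}}
We use the multivariate Remez inequality of Brudnyi and Ganzburg \cite{BG}. If $\cK\subset\R^M$ is a convex body, $U\subseteq\cK$ has positive measure, and $P$ is a real polynomial of degree at most $K$, then
\begin{equation}
\label{eq:remez}
\sup_\cK|P|\le\big(4M|\cK|/|U|\big)^K\sup_U|P| .
\end{equation}

Choose $L$ so that $\cK=[-L,L]^M$ contains every $\tv_m$ and $\int_{\cK}\phi\ge1-p_0/2$. Fix $(\zv,m)\in\cG$, and put $A=(\cA_m-\zv)\cap\cK$. By Condition C.1, $|A|\ge p_0/(2\phi(\zero))$. For a polynomial $P$, the subset $U$ of $A$ on which $P^2\le2|A|^{-1}\int_AP^2$ has measure at least $|A|/2$. Therefore (\ref{eq:remez}) gives
\begin{equation}
\label{eq:l2}
\sup_\cK|P|\le\Gamma^K\|P\|_{L^2(A)},\qquad\deg P\le K,\quad K\ge1,
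\end{equation}
with a constant $\Gamma\ge2$ that does not depend on the edge or on $K$.

Consider the functional $\ell(P)=\int_0^1P(s\tv_m)\ud s$ on the polynomials of degree at most $K$, with the norm of $L^2(A)$. By (\ref{eq:l2}), its norm is at most $\Gamma^K$. Hence there is a polynomial $P^*$ of degree at most $K$, with $\|P^*\|_{L^2(A)}\le\Gamma^K$, such that
\begin{equation}
\label{eq:match}
\int_AP^*P=\ell(P),\qquad\deg P\le K .
\end{equation}
Applying (\ref{eq:l2}) again, $\sup_\cK|P^*|\le\Gamma^{2K}$. Define
\[
g_{\zv,m}(\zv+\yv)=h_mP^*(\yv)\one_A(\yv).
\]
This function has the required support. Put $\dv=\thv-\zv$ and $H(\yv)=\tv_m^T(\nabla\phi)(\dv-\yv)$. Since $h_mD_m=\tv_m^T\nabla_\thv$,
\[
D_m\E[g_{\zv,m}]=\int_AP^*H,\qquad\ell(H)=\phi(\dv)-\phi(\dv-\tv_m).
\]
Thus the left-hand side of (\ref{eq:edge}) equals $|\int_AP^*H-\ell(H)|$.

The function $H$ is entire. For $\yv\in\cK$ and a complex $\zeta$ with $|\zeta|=\rho\ge2$,
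\[
|H(\zeta\yv)|\le C(\rho+\|\dv\|)\exp\big(-\tfrac12\dv^T\Sig^{-1}\dv+C\rho\|\dv\|+C\rho^2\big)\le C_\rho e^{-\|\dv\|}.
\]
Let $H_K$ be the Taylor polynomial of $H$ of degree $K$ at $\zero$. Cauchy's estimates for $\zeta\mapsto H(\zeta\yv)$ give
\[
\sup_\cK|H-H_K|\le C_\rho e^{-\|\dv\|}\sum_{k>K}\rho^{-k}\le C_\rho\,\rho^{-K}e^{-\|\dv\|}.
\]
By (\ref{eq:match}), we may subtract $H_K$ from $H$, and so
\[
\Big|\int_AP^*H-\ell(H)\Big|\le(|\cK|+1)\,C_\rho\,(\Gamma^2/\rho)^Ke^{-\|\dv\|}.
\]
Finally, choose
\[
a=\frac\kappa{8\log\Gamma},\qquad\rho=2\Gamma^2e^{\nu/a},\qquad K=K_0+\lceil a\log\br{\zv}\rceil .
\]
Then $(\Gamma^2/\rho)^K\le2^{-K_0}\br{\zv}^{-\nu}$, so (\ref{eq:edge}) holds for a large enough $K_0\ge1$ that does not depend on the edge. Moreover,
\[
g_{\zv,m}^2\le h_m^2\Gamma^{4K}\le h_m^2\Gamma^{4K_0+4}\br{\zv}^{\kappa/2}.
\]

\section*{Appendix C: Proof of Lemma \ref{lem:paths}}
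We obtain the flow by averaging over random paths. For $k\ge1$, let $a_k,b_k,c_k$ be mutually independent random integers, uniformly distributed on
\[
a_k\in(2\cdot4^k,\,3\cdot4^k],\qquad b_k\in(4^k,\,2\cdot4^k],\qquad c_k\in(0,\,2^k].
\]
Write $a,b,c,a',c'$ for $a_k,b_k,c_k,a_{k+1},c_{k+1}$. Then $a'>a>b>\max\{c,c'\}$. \emph{Stage $k$} of the path consists of six straight segments in $\Xi$:
\begin{align*}
(a,c,c,c)&\to(a,c',c',c')\to(a,b,b,c')\to(a,a,b,c')\\
&\to(a',a',b,c')\to(a',b,b,c')\to(a',c',c',c').
\end{align*}
They are made of moves with $I=\{2,3,4\}$, $\{2,3\}$, $\{2\}$, $\{1,2\}$, $\{2\}$, and $\{2,3\}$, respectively. Each stage ends where the next one begins.

Apply $\Lam$, and replace each move by a fixed path of at most $C$ edges of $\cG$, or by the empty path if the two images coincide. By Condition C.2, we can precede stage 1 by a path of bounded length from $\zero$. Since $\xi_1$ is a linear function of $\Lam\xiv$, every vertex $\zv$ visited in stage $k$ satisfies
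\begin{equation}
\label{eq:scale}
C^{-1}4^k-C\le\|\zv\|\le C4^k .
\end{equation}
In particular, the number of visits to any given vertex has a deterministic bound. Let $j(\zv,m)$ be the expected signed number of crossings of the edge $(\zv,m)$. The path starts at $\zero$ and leaves every finite set for good, so $\dvg j=\one_{\{\zero\}}$.

Fix one segment of stage $k$, and let $N(\zv,m)$ be the expected unsigned number of crossings of $(\zv,m)$ during that segment. If $\Lam\one_I=\zero$, then $N=0$. Otherwise, the images of the points of the segment are distinct and equally spaced on a line, so each edge is crossed at most $C$ times. A crossing of $(\zv,m)$ requires a point $\xiv$ of the segment with $\|\Lam\xiv-\zv\|\le C$. This confines each of $\xi_1,\xi_3,\xi_4$ to at most $C$ values determined by $\zv$. There are two cases.
\begin{itemize}
\item Along the first segment, $\xi_1=a$. Hence $\max N\le C4^{-k}$. The segment has at most $2^{k+1}$ moves, so $\sum N\le C2^k$.
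\item Along each of the other five segments, $\xi_4=c'$, and one of $\xi_1,\xi_3$ is constant and equal to $a$, $a'$, or $b$. By independence, $\max N\le C8^{-k}$. The segment has at most $C4^k$ moves, so $\sum N\le C4^k$.
\end{itemize}
In both cases $\sum N^2\le(\max N)\sum N\le C2^{-k}$. By (\ref{eq:scale}),
\[
\sum_{\zv,m}\br{\zv}^{1/4}N(\zv,m)^2\le C2^{-k/2}.
\]
Minkowski's inequality, applied over the initial path and all the segments, now gives
\[
\Big(\sum_{\zv,m}\br{\zv}^{1/4}j(\zv,m)^2\Big)^{1/2}\le C+C\sum_{k\ge1}2^{-k/4}<\infty,
\]
which is Condition C.3.

\end{document}
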